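\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ASigma}{\widetilde{\Sigma}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\AG}{\widetilde{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dep}{\operatorname{dp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Helical labellings, charge and graded affine Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yoo and Yun wrote affine stable Grothendieck polynomials, and Grothendieck polynomials of finite permutations, as sums over set-valued balanced labellings. We prove graded versions of both theorems for every affine permutation. (1) If the labels grow by $n$ in each period, a flag condition makes sense on any affine diagram, and the resulting generating functions satisfy divided difference equations for all $n$ simple reflections. (2) The symmetric parts of these functions expand in Hall--Littlewood functions, with coefficients given by an explicit charge on periodic set-valued balanced labellings. The formulas of Yoo and Yun are the cases $t=\infty$ and $t=1$.
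\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{balanced labelling} is a filling of the diagram of a permutation that records a reduced word. Fomin, Greene, Reiner and Shimozono \cite{FGRS}, following Edelman and Greene \cite{EG}, used these fillings to expand Stanley symmetric functions and Schubert polynomials. Yoo and Yun \cite{YY} carried them over to affine permutations and to set-valued labels. Their main theorem \cite[Theorem 3.13]{YY} expresses Lam's affine stable Grothendieck polynomial $\AG_w$ \cite{Lam} as a sum over periodic set-valued labellings. For a finite permutation they obtain the Grothendieck polynomial by bounding each label by its row index \cite[Theorem 3.15]{YY}. Periodic labels cannot obey this bound in all rows of an affine diagram.

We refine both theorems by a parameter $t$, for all affine permutations $w$. The first step is to use \emph{helical} labellings, whose labels grow by $n$ in each period, together with variables satisfying $x_{i+n}=tx_i$. The flagged helical labellings have a generating function $\GG_w$ in $x_1,\dots,x_n$. We prove that $\GG_w$ satisfies the recursion of Grothendieck polynomials for every simple reflection, including $s_0$ (Theorem~\ref{thm:helical}). Each row of the diagram carries its own $K$-theoretic parameter $\beta_r$.

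Symmetrizing $\GG_w$ gives a symmetric function $\AG_w(X;t)$. Our main result, Theorem~\ref{thm:charge}, is the formula
\begin{equation}\label{eq:intro}
\AG_w(X;t)=\sum_{\mu}\ \sum_{T\text{ of type }\mu}t^{\ch(T)}\,\beta^T\,P_\mu(X;t).
\end{equation}
Here $T$ runs over the periodic set-valued labellings of Yoo and Yun, $P_\mu$ is the Hall--Littlewood function, and $\ch(T)$ is an explicit nonnegative integer. At $t=1$ this is their main theorem. For finite $w$ the left side is the stable Grothendieck polynomial, independent of $t$, so \eqref{eq:intro} is a set-valued analogue of the charge formula of Lascoux and Sch\"utzenberger \cite{LS}. For affine Grassmannian $w$ and $\beta=0$ the left side is dual to a graded $k$-Schur function.

The closest earlier work concerns this last case. Lapointe and Pinto \cite{LP} and Dalal and Morse \cite{DM} defined charges on weak tableaux and related objects, and conjectured that they expand Hall--Littlewood functions in $k$-Schur functions; see also \cite{MS}. Blasiak, Morse, Pun and Summers \cite{BMPS2} found a positive expansion by strong tableaux. These papers treat neither general affine permutations nor $K$-theory. We do not compare their statistics with ours. Without the grading, positive formulas for all affine Schubert classes follow from the coproduct formula of Lam, Lee and Shimozono \cite{LLS}.

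Several of our tools are borrowed. The action with $x_{i+n}=tx_i$ is the deformed reflection representation studied by Elias \cite{Elias}. Row-dependent parameters occur for skew shapes in \cite{CP}, and the Yang--Baxter argument follows \cite{FK,FG}. The rule defining charge is a form of the energy function \cite{NY,Lenart}. Our auxiliary polynomials are modelled on the characters of generalized Weyl modules \cite{FM}, and our kernel is a dual form of a specialization of the kernel in \cite{MN}.

\section{Affine Diagrams and Set-Valued Balanced Labellings}

\subsection{Affine Permutations and Diagrams}

Fix $n\ge2$. The group $\ASigma_n$ consists of the bijections $w$ of $\ZZ$ with $w(j+n)=w(j)+n$ and $\sum_{j=1}^n(w(j)-j)=0$. The reflection $s_i$ exchanges $i+ln$ with $i+1+ln$ for all $l$. The subgroup generated by $s_1,\dots,s_{n-1}$ is $\Sigma_n$.

We display a bijection $z$ of $\ZZ$ as the sequence of its values. An \emph{inversion} is a pair of values $(r,p)$ with $r>p$ and $r$ to the left of $p$. Call $z$ an \emph{arrangement} if each value lies in finitely many inversions and
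\[
z^{-1}(p)=p+\#\{r:(r,p)\text{ is an inversion}\}-\#\{o:(p,o)\text{ is an inversion}\}.
\]
Affine permutations are arrangements. A total order on $\ZZ$ in which each value lies in finitely many inversions comes from a unique arrangement.

The \emph{diagram} $D(w)$ has a box in row $w^{-1}(r)$ and column $p$ for each inversion $(r,p)$ of $w$. We name the box by the inversion. The \emph{depth} of column $p$ is
\[
\dep(p)=\big\lfloor (n-w^{-1}(p))/n\big\rfloor .
\]
Let $D^0(w)$ be the set of boxes in the columns of depth $0$, that is, in columns $w(1),\dots,w(n)$. It contains one box from each orbit of the translation by $(n,n)$.

\subsection{Balanced Labellings}

A \emph{labelling} $T$ of $D(w)$ assigns a nonempty finite set $T(r,p)\subset\ZZ$ to each box. We put $T(r,p)=\emptyset$ if $(r,p)$ is not a box, and $\min\emptyset=\infty$.

\begin{definition}\label{def:balanced}
For $p<q<r$ let $A=T(q,p)$, $B=T(r,p)$, $C=T(r,q)$, with minima $a,b,c$. We call $T$ \emph{balanced} if for all such triples:
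\begin{enumerate}
\item[(B0)] if $B\neq\emptyset$, then $a<b\le c$ or $c\le b<a$;
\item[(B1)] each $\tau\in A\setminus\{a\}$ satisfies $\tau<b$ or $\tau>c$;
\item[(B2)] each $\tau\in B\setminus\{b\}$ satisfies $\tau\le c$ or $\tau<a$;
\item[(B3)] each $\tau\in C\setminus\{c\}$ satisfies $\tau\le b$ or $\tau\ge a$.
\end{enumerate}
\end{definition}

\begin{remark}
These are the column-strict set-valued balanced labellings of \cite{YY}, written out, with one correction. The inequality $x\le\mathrm{bmin}_a$ in \cite[Definition 3.1]{YY} must be strict. Otherwise the labelling $A=\{2\}$, $B=\{1\}$, $C=\{1,2\}$ of $D(321)$ is excluded, and the term $X_1^2X_2^2$ of the stable Grothendieck polynomial is lost.
\end{remark}

A balanced labelling is \emph{periodic} if its labels are positive and $T(r+n,p+n)=T(r,p)$. Its \emph{type} is then $(\mu_1,\mu_2,\dots)$, where $\mu_\tau$ boxes of $D^0(w)$ contain $\tau$. A balanced labelling is \emph{helical} if $T(r+n,p+n)=T(r,p)+n$. It is \emph{flagged} if all labels in row $i$ are at most $i$.

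\subsection{Labellings and Sweeps}

A \emph{comparison at $j$} puts the larger of the values in positions $j,j+1$ on the left. Let $J\subset\ZZ$ be a set whose runs of consecutive integers are finite. The \emph{sweep} $J$ performs the comparisons at all $j\in J$, going through each run in decreasing order. The following lemma extends the encoding in \cite{YY} to labellings that need not be periodic.

\begin{lemma}\label{lem:sweep}
A labelling $T$ of $D(w)$ is balanced if and only if the following holds for each $\tau\in\ZZ$. The boxes with $\min T\le\tau$ are the inversions of an arrangement $w_\tau$, and the boxes containing $\tau$ are the pairs compared in a sweep $J_\tau$ that carries $w_{\tau-1}$ to $w_\tau$. In this case
\[
I_\tau:=J_\tau+1=\{w_\tau^{-1}(p):\tau\text{ occurs in column }p\},
\]
and $T$ is flagged if and only if $J_\tau\subset[\tau,\infty)$ for all $\tau$.
\end{lemma}

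\begin{proof}
If $B=\emptyset$, then $A$ or $C$ is empty. So (B0) says that $b$ lies weakly between $a$ and $c$, and that $a\ne b$ when $b$ is finite. The first statement is the transitivity of the orders defining the $w_\tau$. The second says that, in passing from $w_{\tau-1}$ to $w_\tau$, each value is overtaken from the right by at most one value.

When this holds, an overtaken value overtakes nothing, and the values that are not overtaken keep their order. Hence each run of overtaken values is overtaken by the value that follows it, and is finite. Thus (B0) holds if and only if $w_\tau$ exists and arises from $w_{\tau-1}$ by a sweep $J^0$ in which every comparison is an exchange.

Every other sweep from $w_{\tau-1}$ to $w_\tau$ is obtained by adding indices $j\notin J^0$ with $w_{\tau-1}(j)>w_\tau(j+1)$. Such an index compares these two values and moves nothing. Any set of these indices may be added. Indeed, along a run the larger compared value weakly increases as $j$ decreases, and it stays within bounded distance of $j$, so the runs remain finite.

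We claim that an inversion $(r,p)$ of $w_{\tau-1}$ belongs to such an index if and only if every other value lies to the left of $r$ in $w_{\tau-1}$ or to the right of $p$ in $w_\tau$. If $j\notin J^0$, the same values occupy the positions $\le j$ before and after the sweep, which gives one direction. For the other, no value satisfies both alternatives, since it would be overtaken by both $r$ and $p$. So the values weakly to the left of $r$ in $w_{\tau-1}$ are exactly those to the left of $p$ in $w_\tau$. Then $j=w_{\tau-1}^{-1}(r)$ is not in $J^0$, and $w_\tau(j+1)=p$. This proves the claim. When the other value is the largest, middle or smallest of the three, the condition in the claim reads (B1), (B2) or (B3). The formula for $I_\tau$ holds because the smaller value compared at $j$ stays in position $j+1$ for the rest of the sweep.

Suppose $J_\tau\subset[\tau,\infty)$ for all $\tau$. A value compared at time $\tau$ stays in positions $\ge\tau$ forever, so $T$ is flagged. Conversely, let $j\in J_\tau$ with $j<\tau$. Mark the larger value of each pair compared at a time $\ge\tau$. Just after the comparison at $j$, some marked value has position $\le j$. This persists, because a value leaves these positions only through an exchange at $j$, which brings in a marked value. Only finitely many values ever visit positions $j$ and $j+1$, so there are finitely many such exchanges. Hence some row $\le j$ of $D(w)$ has a label $\ge\tau$, and $T$ is not flagged.
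\end{proof}

For periodic $T$ the sets $J_\tau$ are proper subsets of $\ZZ$ stable under adding $n$. The lemma then identifies periodic labellings with the cyclically decreasing Hecke factorizations that define $\AG_w$ in \cite{Lam}. In particular all $\mu_\tau<n$.

\section{Helical Labellings and Divided Differences}

\subsection{Graded Affine Grothendieck Polynomials}

We work over $\mathbb{Q}((t^{-1}))[\beta_1,\dots,\beta_n]$, with power series in $x_1,\dots,x_n$. Extend the variables to all integer indices by
\[
x_{i+n}=t\,x_i,\qquad \beta_{i+n}=t^{-1}\beta_i .
\]
Let $s_i$ act by $x_j\mapsto x_{s_i(j)}$, fixing the coefficients, and put $\partial_if=(f-s_if)/(x_i-x_{i+1})$. For a labelling $T$ of $D(w)$ set
\[
x^T=\prod_{(r,p)\in D^0(w)}\ \prod_{\tau\in T(r,p)}x_\tau,\qquad
\beta^T=\prod_{(r,p)\in D^0(w)}\beta_r^{|T(r,p)|-1},\qquad
\bb_w=\prod_{(r,p)\in D^0(w)}\beta_r .
\]

\begin{definition}
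The \emph{graded affine Grothendieck polynomial} of $w\in\ASigma_n$ is the series
\[
\GG_w=\sum_T\beta^Tx^T,
\]
summed over the flagged helical labellings of $D(w)$. We also write $\HH_w=\bb_w\GG_w$.
\end{definition}

The labels on $D^0(w)$ are bounded above, so each homogeneous component converges $t^{-1}$-adically. The constant term is $1$ for the identity and $0$ otherwise.

\begin{theorem}\label{thm:helical}
Let $w\in\ASigma_n$, $i\in\ZZ$ and $r=w(i)$. If $w(i)<w(i+1)$, then $\partial_i\GG_w=0$. If $w(i)>w(i+1)$, then
\[
\partial_i\big((1+\beta_rx_{i+1})\,\GG_w\big)=\frac{\beta_r\bb_{ws_i}}{\bb_w}\,\GG_{ws_i}.
\]
The fraction is a power of $t$, and it equals $1$ for $1\le i<n$.
\end{theorem}

The proof rests on a commutation relation. Let $u_j$ act on the right of sequences of distinct integers, by performing the comparison at $j$ and multiplying by $\beta_r$, where $r$ is the larger value compared. For a fixed $N$ put $A_i(x)=(1+xu_N)\cdots(1+xu_{i+1})(1+xu_i)$.

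\begin{lemma}\label{lem:commute}
We have $A_i(x)A_i(x')=A_i(x')A_i(x)$.
\end{lemma}

\begin{proof}
By Fomin and Greene \cite[\S3]{FG}, this follows from the relations $u_ju_l=u_lu_j$ for $|j-l|>1$ and
\[
uu'u+u'u'u=u'uu+u'uu'\qquad(u=u_j,\ u'=u_{j+1}).
\]
The first is clear. For the second, let $p<q<r$ be the values in positions $j,j+1,j+2$. If $r$ is not first, then $u'u'u$ and $u'uu$ both act as $\beta_ru'u$, while $uu'u$ and $u'uu'$ both give $\beta_q\beta_r^2\,(r,q,p)$. If $r$ is first, all four products give multiples of $(r,q,p)$. The coefficient is $\beta_q\beta_r^2$ for $uu'u$ and $u'uu$, and $\beta_q^2\beta_r$ for the other two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:helical}]
The inversions of $w$ and $ws_i$ differ by the translates of one pair, which gives the last sentence. It remains to treat together the two elements $w$ and $w'=ws_i$, where $p=w(i)<r=w(i+1)$. We must show
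\begin{equation}\label{eq:H}
\partial_i\HH_w=0,\qquad \partial_i\big((1+\beta_rx_{i+1})\HH_{w'}\big)=\beta_r\HH_w .
\end{equation}

Let $T$ be a flagged helical labelling of $D(w)$. By Lemma~\ref{lem:sweep}, $w_\tau(j)=w(j)$ for $j\le\tau$. Also $w_\tau(j)=j$ for large $j$, and $w_{\tau+n}$ is the translate of $w_\tau$. So $T$ determines the following data:
\begin{itemize}
\item a listing $\theta=(\theta_j)_{j\ge i}$ of $\ZZ\setminus w(\ZZ_{<i})$ with $\theta_j=j$ for large $j$, namely the tail of $w_{i-1}$;
\item finite sweeps $J_\tau\subset[\tau,\infty)$, for $i\le\tau<i+n$, which carry $\theta$ to $(w(i),\dots,w(i+n-1),\theta^+)$, where $\theta^+_{j+n}=\theta_j+n$.
\end{itemize}
Conversely, such data extend by translation to a sequence of sweeps indexed by $\ZZ$. The arrangements tend pointwise to the identity as $\tau\to-\infty$ and to $w$ as $\tau\to\infty$, and each value is compared finitely often. Hence the data come from a unique $T$. Since $\beta_qx_\tau=\beta_{q+n}x_{\tau+n}$, the weight of $T$ in $\HH_w$ is the product of $\beta_qx_\tau$ over the comparisons at times $i\le\tau<i+n$, where $q$ is the larger value compared.

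Fix $\theta$, the tail $\theta'$ of $w_{i+1}$ in positions $>i+1$, and the sweeps $J_{i+2},\dots,J_{i+n-1}$. The possible choices are the same for $w$ and $w'$, and these sweeps contribute a monomial fixed by $s_i$. Choose $N$ so that $\theta$ and $\theta'$ are the identity beyond $N$. Values larger than $N$ lie in no inversion at time $i+1$, so $J_i$ and $J_{i+1}$ do not compare them. Therefore the sums over $J_i,J_{i+1}$ for $w$ and $w'$ are the coefficients $Z$ and $Z'$ of $(p,r,\theta')$ and $(r,p,\theta')$ in $\theta A_i(x_i)A_{i+1}(x_{i+1})$.

Multiplying this vector by $1+x_{i+1}u_i$ gives $\theta A_i(x_i)A_i(x_{i+1})$, which is symmetric in $x_i,x_{i+1}$ by Lemma~\ref{lem:commute}. So both $Z$ and $\beta_rx_{i+1}Z+(1+\beta_rx_{i+1})Z'$ are symmetric. Thus $\partial_iZ=0$ and $\partial_i((1+\beta_rx_{i+1})Z')=\beta_rZ$. Summing over the fixed data gives \eqref{eq:H}.
\end{proof}

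\subsection{Graded Affine Stable Grothendieck Polynomials}

We use the notation of \cite{Mac}. Thus $s_\lambda=\sum_\mu K_{\lambda\mu}(t)P_\mu$, and the basis dual to the $P_\mu$ for the Hall inner product is $Q'_\mu=\sum_\lambda K_{\lambda\mu}(t)s_\lambda$. Put $W_\mu=\sum_\lambda K_{\lambda\mu}(t)s_{\lambda'}$.

A symmetric function can be evaluated on the alphabet $x_{\le j}=(\dots,x_{j-1},x_j)$, and
\begin{equation}\label{eq:power}
p_e(x_{\le j})=-\frac{x_{j+1}^e+\dots+x_{j+n}^e}{1-t^e}.
\end{equation}
The identity $Q'_\mu[(1-t)X]=b_\mu(t)P_\mu$ gives $P_\mu(x_{\le0})=(-1)^{|\mu|}W_\mu(x_1,\dots,x_n)/b_\mu(t)$. By the triangularity of $K_{\lambda\mu}(t)$, this is divisible by $x_1\cdots x_n$ if $\mu_1\ge n$. The $P_\mu(x_{\le0})$ with $\mu_1<n$ form a basis of the symmetric polynomials modulo $x_1\cdots x_n$.

Consider the Demazure symmetrizer
\[
\sigma f=\sum_{v\in\Sigma_n}v\Big(f\prod_{1\le i<j\le n}\frac{x_j}{x_j-x_i}\Big).
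\]
It is linear over symmetric series, and $\sigma1=1$. Moreover
\begin{equation}\label{eq:sigma}
\sigma x^\alpha=0\quad\text{if }\alpha\neq0\text{ and }\alpha_i\le n-i\text{ for all }i,
\end{equation}
because $x^\alpha\prod_jx_j^{j-1}$ then has two equal exponents.

\begin{definition}\label{def:stable}
The \emph{graded affine stable Grothendieck polynomial} $\AG_w(X;t)$ is the unique series $\sum_{\mu_1<n}a_\mu P_\mu(X;t)$ with $\AG_w(x_{\le0};t)\equiv\sigma\GG_w$ modulo $x_1\cdots x_n$.
\end{definition}

\section{Charge and Hall--Littlewood Expansions}

\subsection{The Charge of a Set-Valued Labelling}

A \emph{state} is a vector $c\in\ZZ^n$ whose entries are distinct modulo $n$. Let $I\subset\ZZ$ be a union of $a$ residue classes, where $0<a<n$. We write $|I|=a$ and define a state $d=c*I$ as follows.
\begin{itemize}
\item For $s=1,\dots,a$ in turn, $d_s$ is the largest element of $I$ that is $\le c_s$ and whose residue is not yet taken. These entries \emph{move down}.
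\item For $s=n,n-1,\dots,a+1$ in turn, $d_s$ is the smallest element of $\ZZ\setminus I$ that is $\ge c_s$ and whose residue is not yet taken. These entries \emph{move up}.
\end{itemize}

\begin{definition}
Let $T$ be a periodic labelling whose type is a partition $\mu=(\mu_1,\dots,\mu_m)$. Put $c^{m+1}=(n,n-1,\dots,1)$ and $c^\tau=c^{\tau+1}*I_\tau$ for $\tau=m,\dots,1$. The \emph{charge} of $T$ is
\[
\ch(T)=\sum_{\tau=1}^m\sum_{s=1}^{\mu_\tau}\dep\big(w_\tau(c^\tau_s)\big).
\]
\end{definition}

In other words, the states select one column from each periodic family of columns containing $\tau$, and the charge is the total depth of the selected columns. We can now state the main theorem.

\begin{theorem}\label{thm:charge}
For every $w\in\ASigma_n$,
\[
\AG_w(X;t)=\sum_\mu\sum_Tt^{\ch(T)}\beta^TP_\mu(X;t),
\]
where $\mu$ runs over partitions and $T$ over the periodic labellings of $D(w)$ of type $\mu$. Every such $T$ has $\ch(T)\ge0$.
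\end{theorem}

\begin{example}
Let $n=3$, $w=[3,2,1]$ and $\mu=(2,1,1)$. Modulo $3$, the three labellings have $J_1=\{1,2\}$ and $(J_2,J_3)=(\{2\},\{1\})$, $(\{2\},\{2\})$ or $(\{1\},\{2\})$. For the first, $c^3=(2,3,1)$ and $c^2=c^1=(0,5,1)$, so the charge is $0+1+(1-1)=1$. The other two have charge $0$. This agrees with the coefficient $t+2$ of $P_{211}$ in $s_{22}+2s_{211}$, which is the degree four part of the stable Grothendieck polynomial up to sign.
\end{example}

\begin{example}
Let $n=2$ and $w=[-1,4]$, so that $D^0(w)=\{(2,-1),(0,-1)\}$. A flagged helical labelling is a set-valued tableau on the two boxes of row $0$, with entries $\le0$. Hence $\GG_w=t^{-1}\sum_{m\ge2}\beta_2^{m-2}s_{(2,1^{m-2})}(x_{\le0})$ and
\[
\AG_w(X;t)=\sum_{m\ge2}\beta_2^{m-2}(1+t+\dots+t^{m-2})P_{(1^m)}.
\]
There are $m-1$ periodic labellings of type $(1^m)$. They have charge $0$ and weights $\beta_0^e\beta_2^{m-2-e}$ for $0\le e\le m-2$, where $\beta_0=t\beta_2$.
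\end{example}

Before proving the theorem, we attach polynomials to states and construct a pairing between these polynomials and the series $\GG_w$.

\subsection{States and Demazure Operators}

We say that $i$ \emph{precedes} $j$ in a state if the entry congruent to $i$ comes before the entry congruent to $j$. Reflections act on states entrywise.

\begin{lemma}\label{lem:moves}
Suppose that $i$ precedes $i+1$ in $c$. Put $d=c*I$ and $d'=(s_ic)*I$.
\begin{enumerate}[(a)]
\item Suppose $I$ contains both or neither of $i,i+1$. Then either $d'=d$ and $i+1$ precedes $i$ in $d$, or $d'=s_id$ and $i$ precedes $i+1$ in $d$.
\item Suppose $i\in I$ and $i+1\notin I$. Then $d'=d$ and $(s_ic)*(s_iI)=s_id$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $c_s$ by $-c_{n+1-s}$, $I$ by $-(\ZZ\setminus I)$, and $i$ by $-i-1$. This preserves the hypotheses and exchanges the two kinds of moves. So in (a) we may assume $i,i+1\in I$, and in (b) it suffices to treat the entries that move down. Let $c_l$ be the entry of residue $i$.

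(a) An entry moving up lands in the same place from $i$ as from $i+1$. The downward moves for $c$ and $s_ic$ agree before the turn of $c_l$, and during that time residue $i$ cannot be taken before residue $i+1$. Suppose $i+1$ is taken before that turn, as it is if $l>a$. From then on, starting at $i+1$ is the same as starting at $i$, and we are in the first case. Otherwise the $l$-th entry stays in place, taking residue $i$ for $c$ and residue $i+1$ for $s_ic$. For $c$, all remaining starting points and free places avoid residue $i$. Since $s_i$ is increasing on such integers, we are in the second case.

(b) As $i+1\notin I$, starting at $i+1$ is the same as starting at $i$. This gives $d'=d$. Next, $s_i$ is increasing on $I$. It preserves the order between a free place $f\in I$ and a starting point $z$ unless $f\equiv i$ and $z=f+1$. This exception never occurs, because residue $i$ is taken once $c_l$ has moved.
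\end{proof}

Take variables $y_1,\dots,y_n$, extended by $y_{j+n}=t^{-1}y_j$. Let $s_i$ act on them as on the $x_j$, and put
\[
\pi_ig=\frac{y_ig-y_{i+1}s_ig}{y_i-y_{i+1}} .
\]
For a sequence $\gamma=(\gamma_1,\dots,\gamma_m)$ with $0<\gamma_\tau<n$, write $\hat\gamma=(\gamma_1,\dots,\gamma_{m-1})$. Define $E_\emptyset(c)=1$ and
\begin{equation}\label{eq:E}
E_\gamma(c)=\sum_{|I|=\gamma_m}y^d\,E_{\hat\gamma}(d),\qquad\text{where } d=c*I\text{ and }y^d=y_{d_1}\cdots y_{d_{\gamma_m}}.
\end{equation}
Let $\nu_s=\#\{\tau:\gamma_\tau\ge s\}$. Two properties are immediate. Subtracting $n$ from $c_s$ multiplies $E_\gamma(c)$ by $t^{\nu_s}$. Adding $1$ to all entries of $c$ applies the substitution $\rho:y_j\mapsto y_{j+1}$.

\begin{proposition}\label{prop:E}
\leavevmode
\begin{enumerate}[(1)]
\item If $i$ precedes $i+1$ in $c$, then $\pi_iE_\gamma(c)=E_\gamma(s_ic)$. Consequently, if $i+1$ precedes $i$ in $c$, then $s_i$ fixes $E_\gamma(c)$.
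\item If all $\gamma_\tau\ge a$ and $j+1$ is congruent to one of $c_1,\dots,c_a$, then $s_j$ fixes $E_\gamma(c)$.
\item If $\mu$ is the partition obtained by sorting $\gamma$, then $E_\gamma(n,\dots,1)=W_\mu(y_1,\dots,y_n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We use induction on $m$. In case (a) of Lemma~\ref{lem:moves}, the monomial $y^d=y^{d'}$ is fixed by $s_i$. So $\pi_i(y^dE_{\hat\gamma}(d))=y^{d'}E_{\hat\gamma}(d')$.

The other terms of \eqref{eq:E} come in pairs $I,s_iI$, with $I$ as in case (b). In $e=c*(s_iI)$ the residue $i+1$ precedes $i$. Hence $y^eE_{\hat\gamma}(e)$ is $y_{i+1}$ times an $s_i$-invariant, and $\pi_i$ kills it. In $d$ the residue $i$ precedes $i+1$, and $y^d$ is $y_i$ times an $s_i$-invariant. The identity $\pi_i(y_ig)=y_ig+y_{i+1}\pi_ig$ gives
\[
\pi_i\big(y^dE_{\hat\gamma}(d)\big)=y^dE_{\hat\gamma}(d)+y^{s_id}E_{\hat\gamma}(s_id).
\]
By (b), these are the terms of $E_\gamma(s_ic)$ indexed by $I$ and $s_iI$.

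(2) We show by induction on $m$ that $E_\gamma(c)$ is unchanged when $c_s$ and $c_{s+1}$ are exchanged, for $s<a$. Just before turn $s$, let $f$ and $f'$ be the largest free places that are $\le c_s$ and $\le c_{s+1}$. If $f\not\equiv f'$, the exchange swaps $d_s$ and $d_{s+1}$. If $f\equiv f'$, let $f-\delta$ be the next free place below $f$. The exchange then replaces $(d_s,d_{s+1})=(f,f'-\delta)$ by $(f',f-\delta)$. Neither change affects $y^d$. Neither affects $E_{\hat\gamma}(d)$, by induction in the first case and because $\nu_s=\nu_{s+1}$ in the second. Now move the entry of residue $j+1$ to the front and apply (1).

(3) By (1), $E=E_\gamma(n,\dots,1)$ is symmetric. Let $\Pi$ be the operator $y^\alpha\mapsto a_{\alpha+\delta}/a_\delta$ of \cite[I.3]{Mac}. It satisfies $\Pi\pi_i=\Pi$ for $1\le i<n$. By (1), $\Pi E_\gamma(c)=E$ for every permutation $c$ of $1,\dots,n$. The state $(n+r,\dots,1+r)$ becomes such a permutation when $n$ is subtracted from its first $r$ entries. Hence
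\begin{equation}\label{eq:eigen}
\Pi\rho^rE=t^{-(\nu_1+\dots+\nu_r)}E\qquad(1\le r\le n).
\end{equation}
On symmetric polynomials, $\rho^r$ multiplies $y_1,\dots,y_r$ by $t^{-1}$. If $\alpha$ is not a partition, then $\Pi y^\alpha$ is $0$ or $\pm s_\kappa$ with $\kappa$ strictly dominated by the sorting of $\alpha$. So $\Pi\rho^rm_\kappa$ equals $t^{-(\kappa_1+\dots+\kappa_r)}m_\kappa$ plus lower terms. It follows that a nonzero symmetric solution of \eqref{eq:eigen} has leading term a multiple of $m_\nu$. The coefficient of $y_n^{\nu_1}\cdots y_1^{\nu_n}$ in $E$ is $1$, since it arises only by choosing $I=\{n-\gamma_\tau+1,\dots,n\}+n\ZZ$ at each step. Therefore $E$ depends only on $\mu$.

We may thus take $\gamma=(\mu_m,\dots,\mu_1)$. The set chosen in the $r$-th step of \eqref{eq:E} then has size $\mu_r$, and entries that move up play no further role. Encode the choices by the word $\omega_1\cdots\omega_n$, where $\omega_j$ lists in decreasing order the steps whose set contains $j$. The $s$-th entry of the state traces the $s$-th standard subword in the definition of charge \cite[III.6]{Mac}. Each time the scan returns to the right end, the entry drops into the next window and its variable gains a factor $t$. So the word contributes $t^{\mathrm{charge}}\prod_jy_j^{|\omega_j|}$. Charge is constant on Knuth classes, and its generating function on tableaux of shape $\lambda$ and weight $\mu$ is $K_{\lambda\mu}(t)$ \cite{LS}. By dual RSK, $E=\sum_\lambda K_{\lambda\mu}(t)s_{\lambda'}(y)$.
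\end{proof}

\subsection{A Cauchy Kernel}

Put
\[
\KK=\prod_{j=1}^n\prod_{i<j}(1+x_iy_j)=\sum_{\alpha\in\ZZ_{\ge0}^n}y^\alpha e_\alpha,\qquad e_\alpha=\prod_{j=1}^ne_{\alpha_j}(x_{\le j-1}).
\]
By \eqref{eq:power}, the coefficients of $e_\alpha$ are rational in $t$ and regular at $t=0$. There $e_\alpha$ becomes $\pm\prod_jh_{\alpha_j}(x_j,\dots,x_n)$, whose lexicographically leading monomial is $x^\alpha$. So the $e_\alpha$ form a basis in each degree. We pair polynomials in $y$ with series in $x$ by $[y^\alpha,e_{\alpha'}]=\delta_{\alpha\alpha'}$.

\begin{lemma}\label{lem:kernel}
\leavevmode
\begin{enumerate}[(1)]
\item For $\mu_1<n$, the coefficient of $P_\mu$ in $\AG_w(X;t)$ is $[W_\mu(y),\GG_w]$.
\item If $s_j$ fixes $g$, then
\[
[y_{j+1}g,\HH_w]=\begin{cases}\beta_{w(j)}\big([g,\HH_w]+[g,\HH_{ws_j}]\big)&\text{if }w(j)>w(j+1),\\0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{lemma}

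\begin{proof}
(1) The factor $\prod_{1\le i<j\le n}(1+x_iy_j)$ of $\KK$ has degree $n-i$ in $x_i$. By \eqref{eq:sigma} and the dual Cauchy identity,
\[
\sigma\KK=\prod_{j=1}^n\prod_{i\le0}(1+x_iy_j)=\sum_\mu P_\mu(x_{\le0})W_\mu(y).
\]
Thus $\sigma f=\sum_\mu[W_\mu,f]P_\mu(x_{\le0})$ for $f=e_\alpha$, and hence for all $f$.

(2) Since $x_iy_l=x_{i+n}y_{l+n}$, the kernel is a product over the pairs $i<l$ modulo translation. After the translates of $(j,j+1)$ are removed, this set of pairs is stable under $s_j$ in either coordinate. So $\KK=(1+x_jy_{j+1})\KK'$, where $\KK'$ is fixed by $s_j$ acting on $x$ and by $s_j$ acting on $y$. Then
\[
\pi_j\KK=\KK',\qquad\partial_j\KK=y_{j+1}\KK',\qquad\partial_j(x_{j+1}\KK)=-\KK'.
\]
Pairing with $g$ shows that $[g,\partial_jf]=[y_{j+1}\pi_jg,f]$ and $[g,\partial_j(x_{j+1}f)]=-[\pi_jg,f]$ for all $f$. Now use $\pi_jg=g$ and \eqref{eq:H}.
\end{proof}

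\subsection{Proof of the Charge Formula}

\begin{proof}[Proof of Theorem~\ref{thm:charge}]
Let $\mu=(\mu_1,\dots,\mu_m)$ be a partition with $\mu_1<n$, and put $a=\mu_m$. Consider a term $y^dE_{\hat\mu}(d)$ of $E_\mu(c)$, with $d=c*I$. Arrange the integers $d_1-1,\dots,d_a-1$ in a sequence $j_1,\dots,j_a$ in which, modulo $n$, $j+1$ comes before $j$ whenever both occur.

All parts of $\hat\mu$ are at least $a$. By Proposition~\ref{prop:E}(2), every $s_{j_l}$ therefore fixes $E_{\hat\mu}(d)$. Also $s_{j_l}$ fixes $y_{j_1+1}\cdots y_{j_{l-1}+1}$, by the choice of order. So we may apply Lemma~\ref{lem:kernel}(2) to $j_a,\dots,j_1$ in turn. The result is
\[
[y^dE_{\hat\mu}(d),\HH_w]=\sum_{w'}\beta_{r_1}\cdots\beta_{r_a}\,[E_{\hat\mu}(d),\HH_{w'}].
\]
Here $w'$ runs over the affine permutations that the sweep $I-1$ carries to $w$, and $r_s$ is the larger value compared at $d_s-1$.

Start from $c=(n,\dots,1)$ and iterate. At the end, $[1,\HH_{w'}]$ is $1$ for the identity and $0$ otherwise. By Lemma~\ref{lem:sweep} and Proposition~\ref{prop:E}(3),
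\[
[W_\mu,\HH_w]=\sum_{T\text{ of type }\mu}\ \prod_{\tau=1}^m\prod_{s=1}^{\mu_\tau}\beta_{r(\tau,s)},
\]
where $r(\tau,s)$ is the larger value of the box containing $\tau$ in column $w_\tau(c_s^\tau)$. If a box $(r,p)$ lies in a column of depth $e$, then $(r+ne,p+ne)\in D^0(w)$ and $\beta_r=t^e\beta_{r+ne}$. For each $\tau$, the selected boxes represent each box of $D^0(w)$ containing $\tau$ exactly once. Hence the product equals $t^{\ch(T)}\beta^T\bb_w$. The formula follows from Lemma~\ref{lem:kernel}(1).

It remains to prove that $\ch(T)\ge0$. For a set $S$ of integers with distinct residues, let $h_S(j)=\sum_{p\in S}\lceil(p-j)/n\rceil$. The difference $h_S(j)-h_S(j+1)$ is $1$ if $j+1\in S+n\ZZ$, and $0$ otherwise.

In a step $d=c*I$, the entries moving down lower $h$ by a function $f\ge0$, and the entries moving up raise it by a function $g\ge0$. Both functions vanish somewhere, because no entry passes the last place taken in its direction. The difference $f-g$ is constant, since a state contains all residues. So $f=g$. It follows that
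\begin{equation}\label{eq:height}
h_{\{d_1,\dots,d_b\}}\le h_{\{c_1,\dots,c_b\}}\qquad\text{for all }b\ge|I|.
\end{equation}

Fix $\tau$ and put $b=\mu_\tau$. For $\kappa\ge\tau$ let $C_\kappa=\{c^\kappa_1,\dots,c^\kappa_b\}$, and let $S_\kappa$ be the set of positions in $w_\kappa$ of the values $w_\tau(C_\tau)$. We claim that $h_{S_\kappa}\le h_{C_\kappa}$. Equality holds for $\kappa=\tau$. For $\kappa>\tau$, induction and \eqref{eq:height} give $h_{S_{\kappa-1}}\le h_{C_\kappa}$. Follow the set $S$ of positions through the sweep $J_\kappa$. An exchange at $j$ raises $h_S(j)$, by one, only if $j$ lies in $S+n\ZZ$ and $j+1$ does not. Since $j+1\in I_\kappa\subset C_\kappa+n\ZZ$, just before such an exchange we have
\[
h_S(j)=h_S(j+1)\le h_{C_\kappa}(j+1)=h_{C_\kappa}(j)-1 .
\]
This proves the claim. The contribution of $\tau$ to the charge is $-h_{S_m}(n)\ge-h_{C_{m+1}}(n)=0$.
\end{proof}

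\begin{remark}
The proof uses only the equations \eqref{eq:H} and the constant terms. So $\AG_w(X;t)$ is determined by the divided difference recursion, without reference to labellings. The hypothesis that the type is a partition enters through Proposition~\ref{prop:E}(2). It costs nothing in Theorem~\ref{thm:charge}, but we do not have a set-valued charge formula for other types.
\end{remark}

\section{Specializations}

\subsection{The Theorems of Yoo and Yun}

Set $t=1$ and all $\beta_r=-1$ in Theorem~\ref{thm:charge}. Then $P_\mu=m_\mu$, and the coefficient of $m_\mu$ is the signed number of cyclically decreasing Hecke factorizations of type $\mu$. Since Lam's function $\AG_w$ is symmetric \cite{Lam}, we get $\AG_w(X;1)=\AG_w(X)$. The formula becomes \cite[Theorem 3.13]{YY}, with the monomials collected into the $m_\mu$. Its lowest degree part is \cite[Theorem 2.14]{YY}.

For $w\in\Sigma_n$, the set $D^0(w)$ is the Rothe diagram. Let $G_w(X)=\sum_T\beta^TX^T$, summed over its balanced labellings by positive integers. This series is symmetric by Lemma~\ref{lem:commute}. For $\beta_1=\dots=\beta_n=-1$ it is the stable Grothendieck polynomial.

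\begin{proposition}
Let $w\in\Sigma_n$. Then $\AG_w(X;t)=G_w(X)$. At $t^{-1}=0$ and $\beta_1=\dots=\beta_n=-1$, the series $\GG_w$ is the Grothendieck polynomial of $w$.
\end{proposition}

\begin{proof}
Definition~\ref{def:balanced} imposes no condition between different windows. So a helical labelling is just a balanced labelling of the Rothe diagram by integers. By Lemma~\ref{lem:sweep}, with $N=n-1$, the series $\HH_w$ is the coefficient of $w$ in
\[
(1,\dots,n)\,\cdots A_1(x_{-1})A_1(x_0)\cdot A_1(x_1)A_2(x_2)\cdots A_{n-1}(x_{n-1}).
\]
The factors with indices $\le0$ contribute symmetric functions of $x_{\le0}$. The remaining factors have degree at most $n-i$ in $x_i$. By \eqref{eq:sigma}, $\sigma\GG_w=G_w(x_{\le0})$. Each variable has degree less than $n$ in $G_w$, so only $P_\mu$ with $\mu_1<n$ occur in it. This gives the first claim.

At $t^{-1}=0$ the variables $x_{\le0}$ vanish. What remains is the Fomin--Kirillov formula \cite{FK}, and the sum over labellings is that of \cite[Theorem 3.15]{YY}.
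\end{proof}

\subsection{Graded $k$-Schur Functions}

Finally, we check that $t$ is the usual grading of $k$-Schur theory, where $k=n-1$. Let $\lambda=(\lambda_1,\dots,\lambda_m)$ be a partition with $\lambda_1\le k$. In terms of raising operators, the graded $k$-Schur function \cite{BMPS1} is
\[
s^{(k)}_\lambda=\prod_{i+k-\lambda_i<j\le m}(1-tR_{ij})^{-1}s_\lambda .
\]
Put $v_\lambda=g_m\cdots g_1$, where $g_r=s_{\lambda_r-r}\cdots s_{2-r}s_{1-r}$. These words are reduced, and the $v_\lambda$ are exactly the affine permutations with $v(1)<\dots<v(n)$ \cite{LM}.

\begin{proposition}
At $\beta=0$ we have $\big\langle\AG_{v_\kappa}(X;t),s^{(k)}_\lambda\big\rangle=\delta_{\kappa\lambda}$ for the Hall inner product.
\end{proposition}

\begin{proof}
Let $\nabla_r=\partial_{\lambda_r-r}\cdots\partial_{1-r}$, and let $\phi(f)$ be the constant term of $\nabla_m\cdots\nabla_1f$. In the word for $v_\lambda$, the smaller value exchanged by the letter $s_{j-r}$ of $g_r$ ends in position $j\in[1,n]$. So the exchanged pairs are the boxes of $D^0(v_\lambda)$, and Theorem~\ref{thm:helical} gives $\phi(\GG_{v_\kappa})=\delta_{\kappa\lambda}$. The same theorem shows that $\GG_{v_\kappa}$ is symmetric. Also $\phi$ kills multiples of $x_1\cdots x_n$, because every $s_i$ fixes this product. It therefore suffices to prove that $\phi(F(x_{\le0}))=\langle F,s^{(k)}_\lambda\rangle$ for each symmetric function $F$.

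Write $z_r=x_{1-r}$ and $X_r=x_{\le-r}$, so that $X_{r-1}=X_r+z_r$. The operator $\nabla_r$ commutes with symmetric functions of $X_r$ and with $z_{r+1},\dots,z_{r+k-\lambda_r}$. It sends a polynomial $f(z_r)$ to the coefficient of $z^{-1}$ in the expansion at infinity of $f(z)/\prod_{l=1-r}^{\lambda_r-r+1}(z-x_l)$. Complete the denominator to a product over $1-r\le l\le n-r$ and use \eqref{eq:power}. With $\Omega=\sum_eh_e$ and $\mathrm{CT}$ denoting the constant term, this gives
\[
\nabla_rf(z_r)=\mathrm{CT}_z\ f(z)\,z^{-\lambda_r}\,\Omega\big[(t-1)X_r/z\big]\prod_{j=r+1}^{r+k-\lambda_r}(1-tz_j/z).
\]
Since $r+k-\lambda_r$ increases with $r$, we can apply this for $r=1,\dots,m$ in turn. At the end we set $X_m=0$ and $z_j=0$ for $j>m$. Using $\Omega[(t-1)z_j/z_i]=(1-z_j/z_i)/(1-tz_j/z_i)$, we obtain
\[
\phi(F(x_{\le0}))=\mathrm{CT}\ F(z_1,\dots,z_m)\,z^{-\lambda}\prod_{i<j}(1-z_j/z_i)\prod_{j>i+k-\lambda_i}(1-tz_j/z_i)^{-1}.
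\]
As $\mathrm{CT}\,F(z)z^{-\alpha}=\langle F,h_\alpha\rangle$, the right side is $\langle F,s^{(k)}_\lambda\rangle$.
\end{proof}

\end{document}
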